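\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\eff}{\mathrm{eff}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kket}[1]{|#1\rangle\!\rangle}
\newcommand{\q}[1]{\langle #1\rangle}
\newcommand{\qq}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pv}{\mathrm{P}\!\!\int}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{One-dimensional Bose gases with uniform loss at arbitrary interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
We study a repulsive one-dimensional Bose gas that loses atoms one at a time to a Markovian reservoir. We derive in closed form the rates at which this loss changes the conserved charges. The result is exact for every eigenstate, atom number and interaction strength. For slow loss it gives an explicit kinetic equation for the rapidity distribution, whose right-hand side was previously accessible only numerically outside the limits of weak and infinite repulsion. The known law of dissipative cooling is its weak-coupling, long-wavelength limit. We also obtain, at any coupling, the evolution of the high-momentum tails and the rate at which quantum noise heats the ground state.
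\end{abstract}

\maketitle

\section{Introduction}

Atom loss is present in every experiment with ultracold gases, and in one dimension (1D) it does much more than lower the density. Experimentally, both one-body \cite{Rauer} and three-body \cite{Schemmer} losses have been seen to cool a quasicondensate. Theoretically, Gri\v{s}ins, Rauer, Langen, Schmiedmayer and Mazets \cite{Grisins} showed within Bogoliubov theory that, when the density decays as $n=n_0e^{-2\gamma t}$, the phonon temperature and the chemical potential obey
\begin{equation}
\frac{T_\eff(t)}{\mu(t)}=\frac{T_0}{\mu_0}\,e^{-\gamma t}+1-e^{-\gamma t}.
\label{old}
\end{equation}
This weak-coupling approach was later developed for non-thermal states \cite{Johnson} and for few-body losses in traps \cite{Henkel}.

Beyond weak coupling the gas is described by its rapidity distribution $\rho(k)$. Bouchoule, Doyon and Dubail \cite{BDD} showed that slow loss leads to an equation $\partial_t\rho=-2\gamma F[\rho]$. They found the functional $F$ for the ideal and the hard-core gas, and evaluated it at finite coupling by Monte Carlo summation over Bethe states. Further closed equations were obtained for hard-core lattice bosons \cite{Rossini,Riggio}. At finite coupling the exact results we know of concern individual quantities: the energy loss, found by Hutsalyuk and Pozsgay \cite{HP}, and the initial growth of the $1/k^4$ tail of $\rho$, found by Bouchoule and Dubail \cite{BD}. Ref.~\cite{HP} identified an obstacle to going further. The charges are generated by the logarithm of a transfer matrix, and no convenient inverse of this matrix is known for the Bose gas.

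Here we find $F[\rho]$ for one-body loss at all interaction strengths and for all states. Unlike Refs.~\cite{Grisins,Johnson,Henkel} we do not linearize, and unlike Ref.~\cite{BDD} we do not sum over form factors. We avoid the inverse by computing the loss rate of the transfer matrices of every auxiliary spin, and then differentiating with respect to the spin.

Section~\ref{sec:model} defines the model. Section~\ref{sec:tm} derives our main result, the finite-size identity \eqref{main}. Section~\ref{sec:kin} takes its thermodynamic limit and applies it to the momentum tails. Section~\ref{sec:phon} recovers \eqref{old} and shows how the quantum noise changes at finite coupling.

\section{Markovian loss}\label{sec:model}

We consider bosons of mass $m$ on a ring of length $L$, with $\hbar=k_B=1$ and
\begin{equation}
\hat H=\int_0^L dx\left(\frac{1}{2m}\partial_x\hat\Psi^\dag\partial_x\hat\Psi+\frac g2\hat\Psi^{\dag2}\hat\Psi^2\right),\qquad c\equiv mg>0 .
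\end{equation}
The Markovian outcoupling derived in Ref.~\cite{Grisins} is equivalent to a Lindblad equation with jump operators $\sqrt{2\gamma}\,\hat\Psi(x)$. An operator $\hat O$ that commutes with $\hat H$ and with the atom number then obeys
\begin{equation}
\frac{d}{dt}\q{\hat O}=-2\gamma\q{\cL\hat O},\qquad
\cL\hat O=\int_0^Ldx\,\hat\Psi^\dag(x)\,[\hat\Psi(x),\hat O].
\label{loss}
\end{equation}
In an $N$-atom state,
\begin{equation}
|\q{\cL\hat O}|\le N\big(\|\hat O\|_N+\|\hat O\|_{N-1}\big),
\label{bound}
\end{equation}
where $\|\cdot\|_N$ is the operator norm in the $N$-atom sector.

Each sector has an orthonormal basis of Bethe eigenstates \cite{LL,Dorlas}. They are labelled by distinct real rapidities, which solve
\begin{equation}
L\lambda_j+\sum_{k}2\arctan\frac{\lambda_{jk}}{c}=2\pi I_j,\qquad \lambda_{jk}=\lambda_j-\lambda_k,
\label{bethe}
\end{equation}
with distinct integer or half-integer $I_j$. The conserved charge $\hat Q_f$ is the operator with eigenvalues $\sum_jf(\lambda_j)$; for example $\hat H$ has $f=\lambda^2/2m$. Our task is to compute $\q{\cL\hat Q_f}$ in a Bethe state.

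The answer involves the numbers $v_j$ defined by the positive definite linear system
\begin{equation}
v_j+\frac1L\sum_kK(\lambda_{jk})(v_j-v_k)=\lambda_j,\qquad K(\lambda)=\frac{2c}{\lambda^2+c^2}.
\label{v}
\end{equation}
Here $v_j/m$ is the finite-size form \cite{Borsi} of the effective velocity of generalized hydrodynamics \cite{CDY,Bertini}. Differentiating \eqref{bethe} at fixed $I_j$ and comparing with \eqref{v} gives
\begin{equation}
c\,\partial_c\lambda_j=\lambda_j-v_j .
\label{dc}
\end{equation}
We will also need the pair kernel and the resolvent,
\begin{equation}
W_{jk}=\frac{c^2}{\lambda_{jk}^2+c^2}\,\frac{v_j-v_k}{\lambda_{jk}},\qquad r_j(z)=\frac{1}{z-\lambda_j}.
\label{W}
\end{equation}

\section{Transfer-matrix analysis}\label{sec:tm}

Throughout this section $N$, $L$ and $c$ are fixed, and $\q{\cdot}$ is the average in one normalized Bethe state. For functions of the complex parameter $z$ we write $f\simeq h$ if there are constants $C,p$ such that
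\begin{equation}
|f(z)-h(z)|\le C|z|^p\,e^{-L\,\mathrm{Im}\,z}
\label{simeq}
\end{equation}
whenever $\mathrm{Im}\,z$ is large enough. These remainders will drop out of the final result exactly.

\subsection{Fusion}

For an integer $s\ge0$, take an auxiliary space with basis $\ket a$, $a=0,\dots,s$, and set
\begin{equation}
M\ket a=a\ket a,\qquad S^+\ket a=(a+1)\ket{a+1},\qquad S^-\ket a=(s-a+1)\ket{a-1}.
\label{spin}
\end{equation}
Vectors with labels out of range are zero. This is the representation of spin $s/2$, with $[S^-,S^+]=s-2M$. We define the normal-ordered monodromy matrix by $\hat U(x',x')=1$ and
\begin{equation}
\partial_x\hat U(x,x')=D\hat U+\sqrt c\,\big[\hat\Psi^\dag(x)S^-\hat U+S^+\hat U\hat\Psi(x)\big],\qquad
D=D(M)=izM-\frac c2M(M-1).
\label{U}
\end{equation}
The transfer matrix, and the transfer matrix with an auxiliary matrix $Y$ inserted at $x$, are
\begin{equation}
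\hat\tau_s(z)=\tr\,\hat U(L,0),\qquad \hat\tau_s[Y](x)=\tr\big[\hat U(L,x)\,Y\,\hat U(x,0)\big].
\end{equation}

Iterating \eqref{U} expresses $\hat\tau_s$ as a sum over closed paths $a(x)$ on the ring. A path has weight $\exp\int D(a(x))\,dx$. Each upward step carries $\sqrt c\,\hat\Psi$ and each downward step $\sqrt c\,\hat\Psi^\dag$, together with the matrix element of $S^\pm$, and the fields are normal ordered. Only paths with at most $N$ upward steps act on $N$ atoms. Hence $\hat\tau_s$ and $\hat\tau_s[Y](x)$ are finite sums of integral operators, bounded uniformly for $\mathrm{Im}\,z\ge0$ and continuous in $x$. By cyclicity of the trace they are covariant under translations. Eq.~\eqref{U} gives
\begin{equation}
\partial_x\hat\tau[Y]=\hat\tau\big[[Y,D]\big]+\sqrt c\,\hat\Psi^\dag\hat\tau\big[[Y,S^-]\big]+\sqrt c\,\hat\tau\big[[Y,S^+]\big]\hat\Psi,
\label{dx}
\end{equation}
and the average of this derivative vanishes by translation invariance.

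For $s=1$, the operator $e^{-izL/2}\hat\tau_1(z)$ is the standard transfer matrix of the Bose gas. We use the known fact \cite{Sklyanin,KBI} that $\hat\tau_1$ is diagonal in the Bethe basis, with eigenvalue
\begin{equation}
\tau_1(z)=\prod_j\frac{z+ic-\lambda_j}{z-\lambda_j}+e^{izL}\prod_j\frac{z-ic-\lambda_j}{z-\lambda_j}.
\label{tau1}
\end{equation}

Higher $s$ follow by fusion \cite{KRS}, which we spell out because we need it with insertions. Set
\begin{equation}
y=z+ics,\qquad w=y+ic,
\label{yw}
\end{equation}
and consider $\hat\tau_1(y)\hat\tau_s(z)$ for $s\ge1$. Auxiliary matrices of the left and right factor carry the labels 1 and 2. By Wick's theorem, the product of the two monodromy matrices again satisfies \eqref{U}, and hence \eqref{dx}, with $S^\pm=S_1^\pm+S_2^\pm$ and with $D$ replaced by
\begin{equation}
\cD=iyM_1+D(M_2)+cS_1^+S_2^- .
\end{equation}
The last term is the contraction of $\hat\Psi$ in the left factor with $\hat\Psi^\dag$ in the right one. Since $iy=iz-cs$ and $D(a)-D(a-1)=iz-c(a-1)$,
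\begin{equation}
\begin{aligned}
\cD\ket{0,a}&=D(a)\ket{0,a}+c(s-a+1)\ket{1,a-1},\\
\cD\ket{1,a-1}&=\big[D(a)-c(s-a+1)\big]\ket{1,a-1}.
\end{aligned}
\label{Daction}
\end{equation}
The vectors $\kket a=\ket{0,a}+\ket{1,a-1}$, $a=0,\dots,s+1$, therefore satisfy $\cD\kket a=D(a)\kket a$. The matrices $S^\pm$ act on them as in \eqref{spin} with $s\to s+1$, so they span an invariant subspace. The quotient by this subspace is the representation \eqref{spin} with $s\to s-1$, and $\cD$ acts on it as $iy+D$. Taking the trace gives
\begin{equation}
\hat\tau_1(y)\hat\tau_s(z)=\hat\tau_{s+1}(z)+e^{iyL}\hat\tau_{s-1}(z),\qquad \hat\tau_0=1 .
\label{fusion}
\end{equation}
By induction, every $\hat\tau_s$ is diagonal in the Bethe basis, with eigenvalue
\begin{equation}
\tau_s(z)\simeq A_s(z)\equiv\prod_j\frac{z+ics-\lambda_j}{z-\lambda_j}.
\label{A}
\end{equation}
The remainder is explicit from \eqref{tau1} and \eqref{fusion}. Its bound is uniform in the rapidities, so \eqref{A} holds in operator norm in each sector. It may also be differentiated with respect to $z$ and $c$. As $\mathrm{Im}\,z\to\infty$ we have $\tau_s\to1$, so we may divide by $\tau_s$.

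\subsection{Sum rules}

We introduce the $x$-independent averages
\begin{gather}
\cM_s=\frac{\q{\hat\tau_s[M]}}{\tau_s},\qquad B_s=\frac{\q{\hat\tau_s[M(M-1)]}}{2\tau_s},\nonumber\\
J_s=\frac{\sqrt c\,\q{\hat\Psi^\dag\hat\tau_s[S^-]}}{\tau_s}=\frac{\sqrt c\,\q{\hat\tau_s[S^+]\hat\Psi}}{\tau_s},\qquad
P_s=J_s+iz\cM_s-cB_s .
\label{defs}
\end{gather}
The two forms of $J_s$ agree by \eqref{dx} with $Y=M$. Because $[\hat\Psi(x),\hat\tau_s]=\sqrt c\,\hat\tau_s[S^-](x)$, the loss rate of the transfer matrix is
\begin{equation}
\q{\cL\hat\tau_s}=L\tau_sJ_s .
\label{LJ}
\end{equation}

The operation $\cL$ multiplies a normal-ordered term by its number of pairs $\hat\Psi^\dag\hat\Psi$. In $\hat\tau_s$ each pair carries one factor of $c$, while $D$ is homogeneous of degree one in $(z,c)$. Therefore
\begin{equation}
\partial_z\hat\tau_s=i\int dx\,\hat\tau_s[M],\qquad (z\partial_z+c\partial_c)\hat\tau_s=\cL\hat\tau_s+\int dx\,\hat\tau_s[D].
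\label{scaling}
\end{equation}
A Bethe state is both a left and a right eigenvector of $\hat\tau_s$, so the Hellmann-Feynman theorem applies, as in the calculation of local correlations \cite{GS,CSZ}. It gives $iL\cM_s=\partial_z\ln\tau_s$ and $LP_s=(z\partial_z+c\partial_c)\ln\tau_s$. With \eqref{dc} and \eqref{A},
\begin{equation}
\cM_s\simeq\frac iL\sum_j\alpha_j,\qquad P_s\simeq-\frac1L\sum_jv_j\alpha_j,\qquad \alpha_j=r_j(z)-r_j(y).
\label{MP}
\end{equation}
The only remaining unknown in $J_s=P_s-iz\cM_s+cB_s$ is $B_s$.

\subsection{Factorization}

To find $B_s$ we first show that $\hat\tau[M]$ is a conserved density, whose current is proportional to
\begin{equation}
\hat\Pi=\hat\tau[D]+\frac{\sqrt c}{2}\big(\hat\Psi^\dag\hat\tau[S^-]+\hat\tau[S^+]\hat\Psi\big),\qquad \q{\hat\Pi_s}=\tau_sP_s .
\end{equation}
For a smooth periodic function $\xi(x)$, let $\hat N_\xi$ and $\hat P_\xi$ be the second-quantized forms of the one-body operators $\xi$ and $-i(\xi\partial_x+\xi'/2)$.

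The commutator with $\hat N_\xi$ multiplies the contribution of a path by $-\int\xi\,da=\int\xi'a\,dx$. The commutator with $i\hat P_\xi$ applies $\xi(x_l)\partial_{x_l}+\xi'(x_l)/2$ to the weight and sums over all step positions $x_l$. The derivatives produce the factor $-\int\xi\,dD(a)=\int\xi'D(a)\,dx$. They produce no contact terms, since the flow generated by $\xi$ preserves the order of the steps. Thus
\begin{equation}
[\hat N_\xi,\hat\tau]=\int dx\,\xi'\,\hat\tau[M],\qquad i[\hat P_\xi,\hat\tau]=\int dx\,\xi'\,\hat\Pi .
\end{equation}
We commute the first relation with $\hat H$, using $i[\hat H,\hat N_\xi]=\hat P_{\xi'}/m$ and $[\hat H,\hat\tau]=0$. This is legitimate because $\hat N_\xi$ and $\hat\tau$ preserve the domain of $\hat H$. The result, as a distribution in $x$, is
\begin{equation}
m\big[\hat H,\hat\tau[M](x)\big]=\partial_x\hat\Pi(x).
\label{cont}
\end{equation}
Its zero Fourier mode, which is not tested by $\xi'$, holds by the first relation in \eqref{scaling}.

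We can now use Zamolodchikov's factorization argument for the $T\bar T$ operator \cite{Zam,SZ}. With the left factor taken at $y$ and the right one at $z$, let
\begin{equation}
\Theta=\big\langle\hat\Pi_1(x)\,\hat\tau_s[M](x')-\hat\tau_1[M](x)\,\hat\Pi_s(x')\big\rangle .
\end{equation}
Each term depends only on $x-x'$. By \eqref{cont},
\begin{equation}
\partial_x\Theta=m\big\langle\big[\hat H,\ \hat\tau_1[M](x)\,\hat\tau_s[M](x')\big]\big\rangle=0 .
\end{equation}
So $\Theta$ is unchanged if we average each term over the position of its factor $\hat\tau[M]$. That average is diagonal in the Bethe basis by \eqref{scaling}, and hence
\begin{equation}
\Theta=\tau_1(y)\tau_s(z)\,(P'\cM_s-\cM'P_s).
\label{Theta}
\end{equation}
Here and below $P'$, $\cM'$, $J'$ are the quantities \eqref{defs} for $s=1$ at the point $y$.

Next we remove all ordering ambiguities from $\Theta$. By \eqref{dx} with $Y=M$,
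\begin{equation}
\hat\Pi=\hat\tau[D]+\sqrt c\,\hat\Psi^\dag\hat\tau[S^-]+\tfrac12\partial_x\hat\tau[M]
=\hat\tau[D]+\sqrt c\,\hat\tau[S^+]\hat\Psi-\tfrac12\partial_x\hat\tau[M].
\end{equation}
We use the first form for $\hat\Pi_1$ and the second for $\hat\Pi_s$. The derivative terms add up to $\frac12(\partial_x+\partial_{x'})\q{\hat\tau_1[M](x)\hat\tau_s[M](x')}=0$. In the remaining terms $\hat\Psi^\dag$ acts directly on the bra and $\hat\Psi$ on the ket. They are therefore continuous, and we may set $x'=x$.

Let $\qq{Y}$ be the average of $\hat\tau_1(y)\hat\tau_s(z)$ with $Y$ inserted in the product of the auxiliary spaces, divided by $\tau_1(y)\tau_s(z)$. Explicit fields are understood to stand outside the trace, in normal order. Then \eqref{Theta} becomes
\begin{equation}
V\equiv\sqrt c\,\qq{\hat\Psi^\dag S_1^-M_2-M_1S_2^+\hat\Psi}
=P'\cM_s-\cM'P_s-\frac c2\qq{M_1M_2(M_2-1-2s)},
\label{V}
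\end{equation}
where we used $iyM_1M_2-M_1D(M_2)=\frac c2M_1M_2(M_2-1-2s)$.

\subsection{Recursion in the spin}

A second equation for $V$ follows from \eqref{dx} in the product space, with $Y=S_1^-S_2^+$. The commutators are $[Y,S^+]=(1-2M_1)S_2^+$ and $[Y,S^-]=-S_1^-(s-2M_2)$, so
\begin{equation}
0=\qq{[Y,\cD]}+J_s-sJ'+2V .
\label{second}
\end{equation}

Two insertions that agree on all the vectors $\kket a$ have the same average in the sense of \eqref{simeq}. Indeed, their difference factors through the quotient, where the monodromy matrix around the ring is $e^{iyL}$ times a bounded operator.

We use this twice. First, $Y\kket a=a\ket{0,a}$ and \eqref{Daction} give
\begin{equation}
[Y,\cD]\,\kket a=-ca(s-a+1)\ket{1,a-1}=-cM_1(M_2+1)(s-M_2)\,\kket a .
\label{comm}
\end{equation}
Second, for $M=M_1+M_2$ we have $\frac12M(M-1)=\frac12M_2(M_2-1)+M_1M_2$. This insertion preserves the invariant subspace, and the trace over the quotient is again negligible, so $\qq{M_1M_2}\simeq B_{s+1}-B_s$.

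When \eqref{V} and \eqref{comm} are substituted into \eqref{second}, the cubic terms cancel:
\begin{equation}
-M_1(M_2+1)(s-M_2)-M_1M_2(M_2-1-2s)=(s+2)M_1M_2-sM_1 .
\end{equation}
This cancellation closes the equations. With $J_s=P_s-iz\cM_s+cB_s$ and $J'=P'-iy\cM'$ we obtain
\begin{equation}
c\big[(s+2)B_{s+1}-(s+1)B_s\big]\simeq s(P'-iw\cM')-(P_s-iz\cM_s)-2(P'\cM_s-\cM'P_s).
\end{equation}
The right-hand side is known from \eqref{MP}. Put $\alpha'_j=r_j(y)-r_j(w)$ and note that $s(w-\lambda_j)\alpha'_j=(z-\lambda_j)\alpha_j$, both being equal to $ics\,r_j(y)$. Then
\begin{equation}
c\big[(s+2)B_{s+1}-(s+1)B_s\big]\simeq\frac1L\sum_j(\lambda_j-v_j)(s\alpha_j'-\alpha_j)+\frac{2i}{L^2}\sum_{j,k}(v_j-v_k)\alpha_j'\alpha_k .
\label{rec}
\end{equation}

To solve this recursion, let $p_{jk}=r_jr_k=(r_j-r_k)/\lambda_{jk}$ and define, for arbitrary arguments,
\begin{equation}
\Phi(z,w)=\frac{i}{L^2}(w-z)\big[(w-z)^2+c^2\big]\sum_{j\ne k}\frac{(v_j-v_k)\lambda_{jk}}{\lambda_{jk}^2+c^2}\,p_{jk}(z)\,p_{jk}(w).
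\label{Phi}
\end{equation}
The weight in this sum is modelled on Pozsgay's formula for the local pair correlation \cite{Pozsgay}. We split the square bracket as $(\lambda_{jk}^2+c^2)+[(w-z)^2-\lambda_{jk}^2]$ and use two identities, both checked by clearing denominators:
\begin{align}
\lambda_{jk}(w-z)\,p_{jk}(z)p_{jk}(w)&=r_j(z)r_k(w)-r_k(z)r_j(w),\nonumber\\
(w-z)\big[(w-z)^2-\lambda_{jk}^2\big]p_{jk}(z)p_{jk}(w)&=(w-3z+\lambda_j+\lambda_k)\,p_{jk}(z)-(z\leftrightarrow w).
\end{align}
Together with \eqref{v} they give
\begin{equation}
\Phi(z,w)=\frac{2i}{L^2}\sum_{j,k}(v_j-v_k)r_j(z)r_k(w)+\frac{i}{cL}\sum_j(\lambda_j-v_j)\big[w\,r_j(z)-z\,r_j(w)\big]+\phi(z)-\phi(w)
\label{Phi2}
\end{equation}
for some function $\phi$ of one variable.

Now take $y,w$ as in \eqref{yw} and form $\Phi(z,w)-\Phi(z,y)-\Phi(y,w)$. The function $\phi$ cancels. By antisymmetry, the first sum in \eqref{Phi2} gives the double sum in \eqref{rec}. In the second sum the bracket becomes $(w-y)\alpha_j-(y-z)\alpha_j'=ic(\alpha_j-s\alpha_j')$, which gives the single sum in \eqref{rec}. Finally, $\Phi(y,w)=0$ by \eqref{Phi}, because $w-y=ic$.

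Thus $c(s+1)B_s$ and $\Phi(z,z+ics)$ obey the same recursion. Both vanish at $s=1$, so
\begin{equation}
B_s\simeq\frac{s(s-1)}{L^2}\sum_{j\ne k}W_{jk}\,\lambda_{jk}^2\,p_{jk}(z)\,p_{jk}(z+ics).
\label{B}
\end{equation}

\subsection{Exact loss rates}

Let $\hat A_s$ be the operator with eigenvalues $A_s(z)$. Combining \eqref{bound}, \eqref{A}, \eqref{LJ}, \eqref{MP} and \eqref{B}, we have for every integer $s\ge0$
\begin{equation}
\q{\cL\hat A_s}\simeq A_s\bigg[ics\sum_j(z-v_j)\,r_j(z)r_j(y)+\frac{cs(s-1)}{L}\sum_{j\ne k}W_{jk}\lambda_{jk}^2\,p_{jk}(z)p_{jk}(y)\bigg].
\end{equation}
Both sides are polynomials in $s$ of degree at most $N$, since the zeros of $A_s$ cancel the poles in $y=z+ics$. Their coefficients are fixed linear combinations of their values at $s=0,\dots,N$. The relation therefore holds for each coefficient separately. Since $A_s=1+ics\sum_jr_j(z)+O(s^2)$, the linear coefficient gives, for $f(\lambda)=1/(z-\lambda)$,
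\begin{equation}
\q{\cL\hat Q_f}\simeq\sum_j\big[r_j+(\lambda_j-v_j)r_j^2\big]+\frac iL\sum_{j\ne k}W_{jk}\,(r_j-r_k)^2,\qquad r_j=r_j(z).
\label{res}
\end{equation}

It remains to remove the remainder. We have $r_j=-i\int_0^\infty d\ell\,e^{iz\ell}e^{-i\lambda_j\ell}$, as well as $r_j^2=\partial r_j/\partial\lambda_j$ and $r_jr_k=(r_j-r_k)/\lambda_{jk}$. The difference of the two sides of \eqref{res} is thus the Laplace transform of a continuous function $d(\ell)$ of at most linear growth. Divide this transform by $z^{p+2}$, with $p$ an integer as in \eqref{simeq}, and invert it along the line $\mathrm{Im}\,z=\eta$. The $(p+2)$-fold integral of $d$ is then $O(e^{-\eta(L-\ell)})$ for all large $\eta$. Hence $d(\ell)=0$ for $0\le\ell\le L$. Negative $\ell$ follow by complex conjugation.

This proves our main result. \emph{For every $c>0$, every $N$ and $L$, every Bethe state, and $f(\lambda)=e^{-i\lambda\ell}$ with $|\ell|\le L$,}
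\begin{equation}
\boxed{\;
\q{\cL\hat Q_f}=\sum_j\big[f(\lambda_j)+(\lambda_j-v_j)f'(\lambda_j)\big]
+\frac1L\sum_{j\ne k}W_{jk}\bigg[\tilde f'(\lambda_j)+\tilde f'(\lambda_k)-2\,\frac{\tilde f(\lambda_j)-\tilde f(\lambda_k)}{\lambda_j-\lambda_k}\bigg]\;}
\label{main}
\end{equation}
\emph{where $\tilde f=i\,\mathrm{sgn}(\ell)f$ is the Hilbert transform of $f$.} By linearity, \eqref{main} extends to superpositions of such functions and to mixtures of Bethe states.

The formula can be tested directly for two atoms with rapidities $\pm\kappa$. Their relative wavefunction is $\cos\kappa(x-L/2)$ on $[0,L]$, continued periodically, with $2\kappa\tan(\kappa L/2)=c$. Its normalized autocorrelation for $0\le\ell\le L$ is
\begin{equation}
G(\ell)=\cos\kappa\ell+\frac{K(2\kappa)}{L+2K(2\kappa)}\left[2\kappa\ell\sin\kappa\ell-c\Big(\ell\cos\kappa\ell-\frac{\sin\kappa\ell}{\kappa}\Big)\right].
\end{equation}
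The atom left after a loss event is free, so \eqref{loss} gives $\q{\cL\hat Q_f}=4\cos\kappa\ell-2G(\ell)$. This coincides with \eqref{main}, in which $v_{1,2}=\pm\kappa L/[L+2K(2\kappa)]$.

\section{Kinetic equation}\label{sec:kin}

\subsection{Thermodynamic limit}

Let $L\to\infty$ along Bethe states for which $L^{-1}\sum_j\delta(\lambda-\lambda_j)$ converges weakly to $\rho(\lambda)$, with $N/L\to n=\int\rho$. The restriction on $\ell$ disappears, and Eqs.~\eqref{v} and \eqref{W} become
\begin{gather}
v(\lambda)+\int d\lambda'\,K(\lambda-\lambda')\rho(\lambda')\,[v(\lambda)-v(\lambda')]=\lambda,\label{veff}\\
W(\lambda,\lambda')=\frac{c^2}{(\lambda-\lambda')^2+c^2}\,\frac{v(\lambda)-v(\lambda')}{\lambda-\lambda'},\qquad
\omega(\lambda)\equiv\int d\lambda'\,W(\lambda,\lambda')\rho(\lambda').
\end{gather}

To justify the limit, write \eqref{veff} for $u=\lambda-v$:
\begin{equation}
u(\lambda)=\frac{\int d\lambda'\,K(\lambda-\lambda')\rho(\lambda')\,[\lambda-\lambda'+u(\lambda')]}{1+\int d\lambda'\,K(\lambda-\lambda')\rho(\lambda')}.
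\end{equation}
This equation also interpolates \eqref{v} when $\rho$ is the discrete distribution. Since $0<K\le2/c$ and $|\lambda K(\lambda)|\le1$, it is a contraction on bounded functions. Its solution obeys $|u|\le n$, and the derivatives of $u$ are bounded in terms of $n$ and $c$ alone. By compactness and uniqueness, $u$ and $u'$ converge locally uniformly as $L\to\infty$. The summands in \eqref{main} are uniformly bounded, and the bracket in the pair term vanishes at $\lambda_j=\lambda_k$. Hence \eqref{main} divided by $L$ converges to the corresponding integrals.

Writing the limit as $\int dk\,F[\rho](k)f(k)$, we have for $\mathrm{Im}\,z>0$
\begin{equation}
\int\frac{F[\rho](k)\,dk}{z-k}=\int d\lambda\,\rho(\lambda)\frac{z-v(\lambda)}{(z-\lambda)^2}
+i\iint d\lambda\,d\lambda'\,\rho(\lambda)\rho(\lambda')W(\lambda,\lambda')\left(\frac1{z-\lambda}-\frac1{z-\lambda'}\right)^2 .
\label{stieltjes}
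\end{equation}
Where $\rho$ is smooth, the imaginary part at $z=k+i0$ gives
\begin{align}
F[\rho](k)={}&\rho(k)-\partial_k\big[(k-v(k))\rho(k)\big]\nonumber\\
&-2\pi v'(k)\rho(k)^2+\frac2\pi\,\partial_k\,\pv d\lambda\,\frac{\rho(\lambda)\omega(\lambda)}{k-\lambda}
+\frac2\pi\,\pv d\lambda\ \pv d\lambda'\,\frac{\rho(\lambda)\rho(\lambda')W(\lambda,\lambda')}{(k-\lambda)(k-\lambda')},
\label{F}
\end{align}
where $\mathrm P$ denotes the principal value.

Up to here nothing has been assumed about the dynamics. We now make the usual slow-loss assumption \cite{BDD,Lange}, which we do not prove: the gas relaxes between loss events, so that it is always described by its current $\rho$. Then
\begin{equation}
\partial_t\rho=-2\gamma F[\rho].
\label{kinetic}
\end{equation}

The functional \eqref{F} has three parts:

1) a uniform removal of rapidities at the rate $2\gamma$;

2) a drift which, by \eqref{dc}, is the one produced by adiabatically lowering the coupling \cite{BAC} at the rate $\dot c=-2\gamma c$;

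3) a pair term, the second line of \eqref{F}, which redistributes the rapidities. We will see that it generalizes the quantum noise of Ref.~\cite{Grisins}.

Both solvable cases of Ref.~\cite{BDD} follow at once. For $c\to0$ at fixed smooth $\rho$, we have $v\to\lambda$ and the pair term vanishes, so $F=\rho$. For $c\to\infty$, we have $v=\lambda$, $W=1$ and $\omega=n$, so
\begin{equation}
F=\rho-2\pi\rho^2+\frac2\pi\left(\pv d\lambda\,\frac{\rho(\lambda)}{k-\lambda}\right)^2+\frac{2n}{\pi}\,\pv d\lambda\,\frac{\rho(k)-\rho(\lambda)}{(k-\lambda)^2},
\end{equation}
which is their hard-core formula.

\subsection{High-momentum tails}

Loss creates tails $\rho(k)\sim C_r/k^4$, which violate Tan's relation \cite{BD}. For general coupling, Ref.~\cite{BD} obtained the initial growth of $C_r$ and left its later damping open. We can now determine it.

For a state of finite energy, consider
\begin{equation}
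h_\eta(\lambda)=\frac{\eta\lambda^4}{\pi(\eta^2+\lambda^2)}=\frac1\pi\left(\eta\lambda^2-\eta^3-\eta^4\,\mathrm{Im}\frac1{i\eta-\lambda}\right),
\qquad C_r=\lim_{\eta\to\infty}\int\rho\,h_\eta .
\end{equation}
The rates for $f=1$ and $f=\lambda^2$ are given by the first sum in \eqref{main} alone, because $\cL\hat N=\hat N$ and $\cL\hat H=(1+c\partial_c)\hat H$. Eq.~\eqref{stieltjes} at $z=i\eta$ then gives
\begin{equation}
\int F\,h_\eta=\int\rho\,(h_\eta+u\,h_\eta')-\frac1\pi\,\mathrm{Re}\iint\rho(\lambda)\rho(\lambda')W(\lambda,\lambda')\,\frac{\eta^4(\lambda-\lambda')^2}{(i\eta-\lambda)^2(i\eta-\lambda')^2}.
\end{equation}
We have $|h_\eta'|\le2\lambda^2/\pi$ and $h'_\eta\to0$ pointwise, so the drift term vanishes as $\eta\to\infty$. The function $W(\lambda,\lambda')(\lambda-\lambda')^2$ is bounded, so by dominated convergence the last term tends to $-C_c$, where
\begin{equation}
C_c=\frac1\pi\iint\rho(\lambda)\rho(\lambda')W(\lambda,\lambda')(\lambda-\lambda')^2=\frac c\pi\int\rho\,\lambda\,(\lambda-v)=\frac{c^2}{2\pi}\q{\hat\Psi^{\dag2}\hat\Psi^2}.
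\end{equation}
The second equality is \eqref{veff}. The third is the Hellmann-Feynman theorem with \eqref{dc}, and identifies $C_c$ as Tan's contact. Taking the limit in the time-integrated form of \eqref{kinetic}, we find at all times and couplings
\begin{equation}
\frac{dC_r}{dt}=2\gamma\,(C_c-C_r).
\label{tail}
\end{equation}
This contains the initial rate and the two limiting one-body results of Ref.~\cite{BD}.

\section{Phononic limit}\label{sec:phon}

We first recover \eqref{old}, by expanding \eqref{kinetic} to leading order for $c\to0$ at fixed $\mu=cn/m$. In this limit almost all rapidities lie in the semicircle \cite{LL}
\begin{equation}
\rho_0(\lambda)=\frac{\sqrt{k_F^2-\lambda^2}}{2\pi c},\qquad k_F^2=4m\mu .
\end{equation}
A rapidity $k>k_F$ is a Bogoliubov excitation \cite{Lieb} with momentum $q=\sqrt{k^2-k_F^2}$ and energy $\epsilon_q=qk/2m$. Its occupation number is defined by $\rho(k)\,dk=n_q\,dq/2\pi$.

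At fixed $n$ the rapidities in the sea scale as $\sqrt c$, so \eqref{dc} gives $v=\lambda/2$ there. An excitation keeps its $q$ when $c$ changes, so $k-v(k)=k_F^2/2k$. The drift in \eqref{kinetic} is then $\dot k=-\gamma k_F^2/k$, which is exactly the motion at constant $q$ as the density decays.

Since $\rho_0\sim1/c$, the pair term is dominated by pairs inside the sea, for which $W(\lambda,\lambda')(\lambda-\lambda')^2\to c^2/2$. By \eqref{stieltjes}, its contribution to $F(k)$ is
\begin{equation}
-\frac{c^2}{2\pi}\left[\int\frac{\rho_0(\lambda)\,d\lambda}{(k-\lambda)^2}\right]^2=-\frac{(k-q)^2}{8\pi q^2},
\end{equation}
where we used $\int d\lambda\,\rho_0/(k-\lambda)=(k-q)/2c$. Changing variables from $k$ to $q$ gives
\begin{equation}
\frac{dn_q}{dt}=-2\gamma\left[n_q-\frac{(k-q)^2}{4kq}\right].
\end{equation}
The last term equals $(q^2/2m+\mu-\epsilon_q)/2\epsilon_q$. This is the squared Bogoliubov coefficient that represents quantum noise in Ref.~\cite{Grisins}. For $q\ll k_F$, the temperature $T_\eff=\epsilon_qn_q$ obeys
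\begin{equation}
\dot T_\eff=-3\gamma T_\eff+\gamma\mu ,
\label{Tdot}
\end{equation}
whose solution is \eqref{old}.

At arbitrary coupling we can compute the noise term without any expansion. Take the gas in its ground state, with rapidities filling $[-k_F,k_F]$ and speed of sound $v_s=v(k_F)/m$. By \eqref{stieltjes}, rapidities $k>k_F$ are initially produced at the rate
\begin{equation}
\partial_t\rho(k)\big|_{t=0}=\frac{2\gamma}{\pi}\iint d\lambda\,d\lambda'\,\rho(\lambda)\rho(\lambda')W(\lambda,\lambda')\left(\frac1{k-\lambda}-\frac1{k-\lambda'}\right)^2 .
\label{prod}
\end{equation}
As $k\to k_F$, the two squares in the integrand give $(4\gamma/\pi)\rho(k_F)\omega(k_F)/(k-k_F)$, while the cross term grows only as $\ln^2(k-k_F)$. Near the edge $q=2\pi\rho(k_F)(k-k_F)$ and $\epsilon_q=v_sq$ \cite{KBI}. The excitations are therefore created with the Rayleigh-Jeans spectrum $n_q\propto1/\epsilon_q$ at every coupling. The heating rate, defined as $\lim_{q\to0}\epsilon_q\dot n_q$ at $t=0$, is
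\begin{equation}
\dot T_\eff\big|_{t=0}=8\gamma\,v_s\,\rho(k_F)\,\omega(k_F).
\label{heat}
\end{equation}

For strong repulsion, $v=\lambda/(1+2n/c)$, $\rho=(1+2n/c)/2\pi$ and $\omega=n/(1+2n/c)$, up to relative corrections of order $n^2/c^2$. Then
\begin{equation}
\dot T_\eff\big|_{t=0}=\frac{4}{\pi^2}\left[1+\frac{4n}{c}+O\!\left(\frac{n^2}{c^2}\right)\right]\gamma\,mv_s^2 ,
\end{equation}
whereas \eqref{Tdot} gives $\gamma\mu=\gamma mv_s^2$. The equipartition form of the noise thus survives at any coupling, but its coefficient does not. The derivation of \eqref{Tdot} requires $k-k_F\gg c$, so the limits $c\to0$ and $q\to0$ need not commute.

These predictions can be tested by outcoupling a known fraction of the atoms and letting the rest expand in 1D, which measures $\rho(k)$ \cite{Wilson}. Eq.~\eqref{kinetic} depends on time only through $n/n_0$. Given the coupling and the initial distribution, the comparison has no free parameter.

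\section{Conclusions}

We have obtained the effect of uniform one-body loss on the conserved charges of the 1D Bose gas. The identity \eqref{main} is exact for any atom number, eigenstate and repulsion. Its thermodynamic limit is the loss functional \eqref{F}, whose evaluation requires only the linear integral equation \eqref{veff}. The Bogoliubov cooling law \cite{Grisins}, the ideal and hard-core functionals \cite{BDD} and the growth of the tails \cite{BD}, each derived by a different method, are special cases of it.

Two limitations remain. Integrating the rates in time relies on the standard assumption of slow loss, so the kinetic equation does not describe losses that compete with relaxation. Also, the sum rule \eqref{scaling} is specific to one-body loss, and the functionals for two- and three-body losses at finite coupling are not determined here.

The effective velocity is already computed in any application of generalized hydrodynamics. Eq.~\eqref{F} can therefore be added directly to that theory as a loss term for trapped gases.

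\end{document}
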